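\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wstar}{\rightharpoonup^\ast}
\newcommand{\Jr}{J^{\rm rlx}}
\newcommand{\co}{{\rm co}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Relaxation by multipoint supremals]{Relaxation of nonlocal $L^\infty$-functionals:\\ multipoint representation and sharp rates}
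\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weak$^\ast$ relaxation of the functionals
\[
L^\infty(\Omega;\R^m)\ni u\mapsto \esssup_{(x,y)\in\Omega\times\Omega}W(x,y,u(x),u(y)),\qquad \Omega\subset\R^n,
\]
in all dimensions. For $m=1$ and a homogeneous, lower semicontinuous and coercive supremand, Kreisbeck and Zappale showed that the relaxation is a functional of the same type. We prove that for normal coercive $W$ it is the increasing limit of explicit supremal functionals in which $k$ points interact. For Lipschitz supremands, $k$ points give an error of order $k^{-2/(2n+m-1)}$, and of order $k^{-2/(m-1)}$ in the homogeneous case. Both rates are optimal among all $k$-point supremal functionals, even for smooth $W$. Thus, outside the scalar homogeneous setting, no finite number of points suffices in general. We also remove lower semicontinuity and coercivity from the homogeneous theory, and show that neither can be removed from the inhomogeneous one.
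\end{abstract}

\maketitle

\section{Introduction}

Energies that couple the values of a field at different points occur in peridynamics, image processing and machine learning. Their lower semicontinuous envelopes are hard to describe, because they may leave the class of the original energy; for double integrals, see \cite{KrZ21,MCT20}. This article concerns the supremal functionals
\begin{equation}\label{J}
L^\infty(\Omega;\R^m)\ni u\mapsto J(u):=\esssup_{(x,y)\in\Omega\times\Omega}W(x,y,u(x),u(y)),
\end{equation}
where $\Omega\subset\R^n$ is non-empty, bounded and open. We call $W$ \emph{homogeneous} if it does not depend on $(x,y)$. The \emph{relaxation} $\Jr$ is the largest sequentially weakly$^\ast$ lower semicontinuous functional below $J$.

For local supremal functionals on $L^\infty$, relaxation preserves the supremal form, see \cite{ABP02,Pri06}. Kreisbeck \& Zappale \cite[Theorem~1.3]{KrZ20} proved the same for \eqref{J} when $m=1$ and $W$ is homogeneous, lower semicontinuous and coercive. The relaxed supremand is then $\widehat W^{\rm slc}$, the separately level convex envelope of
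\[
\widehat W(\xi,\zeta)=\max\{W(\xi,\zeta),W(\zeta,\xi),W(\xi,\xi),W(\zeta,\zeta)\},
\]
and $J$ is weakly$^\ast$ lower semicontinuous exactly when $\widehat W$ is separately level convex. They posed the general vectorial case and the inhomogeneous case as open directions.

Kreisbeck, Ritorto \& Zappale \cite{KRZ22} treated $m>1$ under the same hypotheses on $W$. They characterized lower semicontinuity by Cartesian level convexity, showed that $\Jr$ need not be of the form \eqref{J}, and gave a criterion for when it is. A one-dimensional Sobolev version appears in \cite{ToZ23}. For inhomogeneous supremands, Gargiulo \& Zappale \cite{GaZ23} gave a sufficient condition for lower semicontinuity. These works leave three questions.
\begin{itemize}
\item[(Q1)] If $m>1$ or $W$ is inhomogeneous, to which class does $\Jr$ belong, and how is it computed from $W$?
\item[(Q2)] How many interacting points are needed to represent or approximate $\Jr$?
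\item[(Q3)] Are lower semicontinuity and coercivity of $W$ needed?
\end{itemize}

For $\bx=(x_1,\dots,x_k)\in\Omega^k$, write $u(\bx)=(u(x_1),\dots,u(x_k))$. A \emph{$k$-point functional} is a functional of the form
\[
G(u)=\esssup_{\bx\in\Omega^k}V(\bx,u(\bx))
\]
with an arbitrary Borel function $V:\Omega^k\times(\R^m)^k\to[-\infty,\infty]$. A \emph{multipoint functional} is a supremum of countably many such functionals, with varying $k$. Our basic hypotheses are:
\begin{itemize}
\item[(H1)] $W:\Omega\times\Omega\times\R^m\times\R^m\to\R\cup\{\infty\}$ is Borel, and each $W(x,y,\cdot,\cdot)$ is lower semicontinuous;
\item[(H2)] $W(x,y,\xi,\zeta)\ge\gamma(\max\{|\xi|,|\zeta|\})$ for a non-decreasing $\gamma:[0,\infty)\to\R$ with $\gamma(r)\to\infty$ as $r\to\infty$.
\end{itemize}
With $A^\co$ denoting the convex hull of $A$, we define for $k\ge2$
\begin{equation}\label{Wk}
W_k(\bx,\bxi):=\min\Bigl\{\max_{i\ne j}\ \max_{A_i\times A_j}W(x_i,x_j,\cdot,\cdot)\ :\ A_i\subset\R^m,\ \#A_i\le m+1,\ \xi_i\in A_i^\co\Bigr\}.
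\end{equation}
This is a finite-dimensional problem. Let $J_k$ be the $k$-point functional with supremand $W_k$. The first result answers (Q1).

\begin{Theorem}\label{theo:rep}
Let $n,m\ge1$ and let $W$ satisfy {\rm (H1)} and {\rm (H2)}. Then $J_2\le J_3\le\dots$, and
\[
\Jr(u)=\sup_{k\ge2}\ \esssup_{\bx\in\Omega^k}W_k(\bx,u(\bx))\qquad\text{for all }u\in L^\infty(\Omega;\R^m).
\]
\end{Theorem}

The enlarged class is stable: multipoint functionals satisfying the analogues of (H1) and (H2) relax to functionals of the same kind, see Corollary~\ref{cor:stable}.

For continuous $W$, the diagonal $x=y$ carries information. We then also use the supremand $\widehat W_k$, defined as in \eqref{Wk} but with the maximum over all $i,j$, and the associated functional $\widehat J_k$. The answer to (Q2) is quantitative and sharp.

\begin{Theorem}\label{theo:rate}
Consider either of the following two settings:
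\[
\text{general $W$, $m\ge1$, }\ \alpha=\frac{2}{2n+m-1};\qquad\text{homogeneous $W$, $m\ge2$, }\ \alpha=\frac{2}{m-1}.
\]
\begin{itemize}
\item[$(i)$] If $W$ satisfies {\rm (H2)} and is Lipschitz on bounded sets, then for every $r>0$ there is $C>0$ such that
\[
0\le \Jr(u)-\widehat J_k(u)\le Ck^{-\alpha}\qquad\text{for all $k\ge2$ and $\|u\|_\infty\le r$.}
\]
\item[$(ii)$] There are a $C^\infty$ supremand $W$ as in $(i)$ and $\kappa>0$ such that, for every $k$ and every $k$-point functional $G$,
\[
\sup_{\|u\|_\infty\le1}|\Jr(u)-G(u)|\ge\kappa k^{-\alpha}.
\]
\end{itemize}
\end{Theorem}

In particular, the structure preservation of \cite{KrZ20} fails for $m=1$ once $W$ may depend on $(x,y)$. The failure found in \cite{KRZ22} for two points persists for every finite number of points. Example~\ref{ex:well} shows that the latter already happens for an isotropic double-well energy. For continuous supremands we also give an exact criterion for $\Jr$ to be a $k$-point functional (Proposition~\ref{prop:crit}), and we characterize all functionals that arise from relaxation, up to adding an auxiliary component to the domain (Theorem~\ref{theo:class}).

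Turning to (Q3), let $W:\R^m\times\R^m\to[-\infty,\infty]$ be any Borel function. For a finite positive measure $\mu$, let $\mathcal E(\mu)$ be the $(\mu\otimes\mu)$-essential supremum of $W$. Set
\begin{equation}\label{Vk}
V_k(\bxi):=\sup_{\eps>0}\ \inf\bigl\{\mathcal E(\mu_1+\dots+\mu_k):\ |[\mu_i]-\xi_i|<\eps\text{ for }i=1,\dots,k\bigr\},
\end{equation}
where the $\mu_i$ are compactly supported probability measures on $\R^m$ with barycenters $[\mu_i]$.

\begin{Theorem}\label{theo:borel}
Let $W:\R^m\times\R^m\to[-\infty,\infty]$ be Borel measurable.
\begin{itemize}
\item[$(i)$] $J$ is weakly$^\ast$ lower semicontinuous if and only if $W\le V_2$.
\item[$(ii)$] $\Jr(u)=\sup_k\esssup_{\bx\in\Omega^k}V_k(u(\bx))$ for all $u\in L^\infty(\Omega;\R^m)$. If $m=1$, then
\[
\Jr(u)=\esssup_{(x,y)\in\Omega\times\Omega}V_2(u(x),u(y)).
\]
\end{itemize}
The topological and the sequential weak$^\ast$ envelopes of $J$ coincide.
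\end{Theorem}

So the scalar structure preservation of \cite{KrZ20} requires no hypothesis beyond measurability, but the formula for the supremand has to change. For instance, $W=\one_{\{\xi=\zeta\}}$ has $\widehat W\equiv1$ and $\Jr\equiv0$. In the inhomogeneous case, by contrast, Theorem~\ref{theo:nec} shows that $\Jr$ need not be a multipoint functional if either lower semicontinuity or coercivity is dropped.

The proof of Theorem~\ref{theo:rep} starts from a description of $\Jr$ by fields of mutually compatible sets. In the homogeneous case this description goes back to \cite{KrZ20,KRZ22}, and it rests on Pedregal's product structure of nonlocal Young measures \cite{Ped97}. The additional step is to assemble such a field from solutions of \eqref{Wk} along a random sample of points. A similar passage from samples to a global solution is familiar from graph colouring, cf.~\cite{RoD85}. The upper bounds in Theorem~\ref{theo:rate} use the polytope approximation of Dudley \cite{Dud74} and Bronshtein \& Ivanov \cite{BrI75}. For the lower bounds, we let oscillations store a parameter that cannot be read off from the weak$^\ast$ limit.

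Two questions are left open. We have no intrinsic description of the class of all relaxations when $W$ is merely measurable in $(x,y)$, and we do not treat functionals depending on gradients.

Section~\ref{sec:prelim} contains notation and auxiliary results. Theorem~\ref{theo:rep} is proved in Section~\ref{sec:rep}. Section~\ref{sec:cont} deals with continuous supremands and includes the proof of Theorem~\ref{theo:rate}. Section~\ref{sec:borel} addresses (Q3).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_r$ for the closed ball of radius $r$ about $0$ in $\R^m$, and $\lambda$ for Lebesgue measure on $\Omega$ normalized to total mass one. Elements of $L^\infty=L^\infty(\Omega;\R^m)$ are identified with bounded Borel representatives. The \emph{law} of a map on $\Omega$ is the image of $\lambda$ under it. The \emph{essential range} $R(u)$ is the support of the law of $u$. The \emph{essential graph} $\Gamma_u\subset\overline\Omega\times\R^m$ is the support of the law of $x\mapsto(x,u(x))$.

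Under (H2), the sublevel sets of $J$ are bounded, and the weak$^\ast$ topology is metrizable on bounded sets. Hence, for $c\in\R$,
\begin{equation}\label{seq}
\Jr(u)\le c\iff\text{there are $u_j\wstar u$ with }\limsup_{j\to\infty}J(u_j)\le c.
\end{equation}

We will use that $\Omega$ has a partition into countably infinitely many Borel sets, each of which meets every non-empty open subset of $\Omega$ in positive measure. To obtain it, place pairwise disjoint nowhere dense compact sets of positive measure inductively in the balls of a countable base, using each ball infinitely often.

\subsection{Selections and oscillations}
We recall a special case of the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kec95}. \emph{If $X,Y$ are Polish spaces and $E\subset X\times Y$ is Borel with compact sections $E_x$, then the projection of $E$ to $X$ is Borel, and on it there is a Borel map $s$ with $s(x)\in E_x$.}

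Under (H1) and (H2), compactness shows that the minimum in \eqref{Wk} is attained and that $W_k(\bx,\cdot)$ is lower semicontinuous. Each set $\{W_k\le c\}$ is the projection of a Borel set with compact sections, so $W_k$ is Borel. The same holds for $\widehat W_k$. By Carath\'eodory's theorem, allowing arbitrary sets $A_i$ in \eqref{Wk} does not change the value.

A \emph{field for $u$} is a bounded Borel set $A\subset\Omega\times\R^m$ with compact sections $A(x)$ such that $u(x)\in A(x)^\co$ for a.e.~$x$. The following fact is classical.

\begin{Lemma}\label{lem:osc}
Let $A$ be a field for $u$. Then there are Borel maps $\eta^0,\dots,\eta^m$ such that $\eta^a(x)\in A(x)$ and $u(x)\in\{\eta^0(x),\dots,\eta^m(x)\}^\co$ a.e. Moreover, there are $u_j\wstar u$ with $u_j(x)\in A(x)$ a.e.
\end{Lemma}

\begin{proof}
Carath\'eodory's theorem and the selection theorem give the maps $\eta^a$ and Borel weights $t_a\ge0$ with $\sum_at_a=1$ and $u=\sum_at_a\eta^a$ a.e. For each dyadic cube $Q$ of side $2^{-j}$, split $Q\cap\Omega$ into $m+1$ Borel sets of measures $\int_{Q\cap\Omega}t_a\,dx$. Let $\Omega_j^a$ be the union of the $a$th pieces. Then $\one_{\Omega_j^a}\wstar t_a$, and $u_j=\sum_a\one_{\Omega_j^a}\eta^a$ has the required properties.
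\end{proof}

\subsection{A property of $k$-point functionals}
All our non-representability results rely on the next observation. Its second part is analogous to the near-unanimity condition of Baker \& Pixley \cite{BaP75}.

\begin{Lemma}\label{lem:glue}
Let $G$ be a $k$-point functional, and let $u$ and countably many $v_j$ in $L^\infty$ be such that the sets $\{v_j=u\}^k$ cover $\Omega^k$ up to a null set. Then $G(u)\le\sup_jG(v_j)$. This applies to $v_0,\dots,v_k$ whenever the sets $\{v_j\ne u\}$ are pairwise disjoint.
\end{Lemma}

\begin{proof}
Let $V$ be the supremand of $G$. For a.e.~$\bx$ there is $j$ with $V(\bx,u(\bx))=V(\bx,v_j(\bx))\le G(v_j)$. For the second claim, note that $k$ points cannot meet all of $k+1$ disjoint sets.
\end{proof}

\subsection{Approximation of convex hulls}
The next lemma is the nearest-point version of the construction in \cite{BrI75,Dud74}; see also \cite{AHV05}.

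\begin{Lemma}\label{lem:core}
Let $K\subset B_r$ be non-empty and compact, and let $0<\delta\le\frac14$. There is $K'\subset K$ with $\#K'\le C(m,r)\delta^{-(m-1)/2}$ and $K\subset (K')^\co+B_\delta$.
\end{Lemma}

\begin{proof}
Take a $\sqrt\delta$-net of $\partial B_{r+1}$ with at most $C(m,r)\delta^{-(m-1)/2}$ points. For each point $p$ of the net, choose a nearest point $q(p)\in K$, and let $K'$ consist of these points.

Let $\xi\in K$ and $|e|=1$. There is $t\ge1$ with $\xi+te\in\partial B_{r+1}$, and there is a net point $p$ within distance $\sqrt\delta$ of $\xi+te$. The vector $w=p-\xi$ satisfies $w\cdot e\ge\frac12$ and $|w|^2-(w\cdot e)^2\le\delta$. Therefore
\[
(\xi-q(p))\cdot e\le|p-q(p)|-w\cdot e\le|w|-w\cdot e\le\frac{\delta}{2\,w\cdot e}\le\delta .
\]
Thus the support function of $K$ exceeds that of $K'$ by at most $\delta$ on the unit sphere.
\end{proof}

\section{Inhomogeneous nonlocal inclusions and relaxation}\label{sec:rep}

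Assume (H1) and (H2). A field $A$ for $u$ is \emph{$c$-admissible} if
\[
W(x,y,\cdot,\cdot)\le c\ \text{ on }A(x)\times A(y)\qquad\text{for a.e. }(x,y)\in\Omega\times\Omega.
\]

\begin{Proposition}\label{prop:main}
For $u\in L^\infty$ and $c\in\R$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\Jr(u)\le c$;
\item[$(ii)$] there is a $c$-admissible field for $u$;
\item[$(iii)$] $J_k(u)\le c$ for all $k\ge2$.
\end{itemize}
\end{Proposition}

\begin{proof}
Assume $(ii)$. The functions $u_j$ from Lemma~\ref{lem:osc} satisfy $J(u_j)\le c$, which gives $(i)$. The choice $A_i=A(x_i)$ in \eqref{Wk} gives $(iii)$. It remains to derive $(ii)$ from each of the other two statements.

\emph{Step 1: A sufficient condition for $(ii)$.} Fix $R$ with $\gamma(R)>c+1$. On $\Omega^2\times B_R^2$, define
\[
f(x,y,\xi,\zeta)=\min_{\xi',\zeta'\in B_R}\Bigl\{\min\bigl\{1,(W(x,y,\xi',\zeta')-c)^+\bigr\}+|\xi-\xi'|+|\zeta-\zeta'|\Bigr\}.
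\]
This function is Borel by the projection theorem and Lipschitz in $(\xi,\zeta)$. It satisfies $0\le f\le\min\{1,(W-c)^+\}$, and by (H1) it vanishes exactly where $W\le c$. In particular, $f\in L^1(\Omega^2;C(B_R^2))$. By density, for every $l\in\N$ there is $f_l\in C(\overline\Omega^2\times B_R^2)$ such that
\[
h_l(x,y):=\max_{B_R^2}|f(x,y,\cdot,\cdot)-f_l(x,y,\cdot,\cdot)|\qquad\text{satisfies}\qquad\iint h_l\,d\lambda\,d\lambda\le\frac1l .
\]

We claim that $(ii)$ holds if there are probability measures $\sigma_k$ on $\overline\Omega\times B_R$ with
\begin{align}
&\int\varphi(x)\,(1,\xi)\,d\sigma_k(x,\xi)\to\int\varphi\,(1,u)\,d\lambda&&\text{for all }\varphi\in C(\overline\Omega),\label{condA}\\
&\limsup_{k\to\infty}\iint f_l(x,y,\xi,\zeta)\,d\sigma_k(x,\xi)\,d\sigma_k(y,\zeta)\le\frac1l&&\text{for all }l\in\N.\label{condB}
\end{align}
Indeed, a subsequence converges weakly$^\ast$ to a probability measure $\sigma$, and the products $\sigma_k\otimes\sigma_k$ converge to $\sigma\otimes\sigma$ along it. By \eqref{condA}, the first marginal of $\sigma$ is $\lambda$, and the disintegration $d\sigma=d\nu_x(\xi)\,d\lambda(x)$ satisfies $[\nu_x]=u(x)$ a.e. By \eqref{condB},
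\[
\iint f\,d\sigma\,d\sigma\le\iint f_l\,d\sigma\,d\sigma+\iint h_l\,d\lambda\,d\lambda\le\frac2l\qquad\text{for all }l.
\]
So for a.e.~$(x,y)$, the continuous function $f(x,y,\cdot,\cdot)$ vanishes on $\supp\nu_x\times\supp\nu_y$. For a Borel version of $x\mapsto\nu_x$, the sets $A(x)=\supp\nu_x$ therefore form a $c$-admissible field for $u$.

\emph{Step 2: $(i)$ implies $(ii)$.} Take $u_k\wstar u$ as in \eqref{seq}. By (H2), we may assume $|u_k|\le R$. Let $\sigma_k$ be the law of $x\mapsto(x,u_k(x))$. Then \eqref{condA} holds, and the integral in \eqref{condB} is at most $\frac1l+(J(u_k)-c)^+$.

\emph{Step 3: $(iii)$ implies $(ii)$.} Let $x_1,x_2,\dots$ be independent random points with distribution $\lambda$. Almost surely, the following three properties hold:
\begin{align*}
&W_k(x_1,\dots,x_k,u(x_1),\dots,u(x_k))\le c&&\text{for all }k\ge2,\\
&\frac1k\sum_{i\le k}\varphi(x_i)\,(1,u(x_i))\to\int\varphi\,(1,u)\,d\lambda&&\text{for all }\varphi\in C(\overline\Omega),\\
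&\frac1{k(k-1)}\sum_{i,j\le k,\ i\ne j}h_l(x_i,x_j)\to\iint h_l\,d\lambda\,d\lambda&&\text{for all }l\in\N.
\end{align*}
The first is $(iii)$. The second is the strong law of large numbers, combined with the separability of $C(\overline\Omega)$. The third is Hoeffding's strong law for $U$-statistics with integrable kernel \cite[Section~5.4]{Ser80}, applied to the symmetrization of $h_l$.

Fix a sequence with these properties. For each $k$, let $A_1^k,\dots,A_k^k$ be optimal in \eqref{Wk} at $(x_1,\dots,x_k,u(x_1),\dots,u(x_k))$. By (H2), these sets lie in $B_R$. Choose probability measures $\mu_i^k$ on $A_i^k$ with barycenter $u(x_i)$, and put
\[
\sigma_k=\frac1k\sum_{i=1}^k\delta_{x_i}\otimes\mu_i^k.
\]
The second property is exactly \eqref{condA}. For $i\ne j$, the function $f(x_i,x_j,\cdot,\cdot)$ vanishes on $A_i^k\times A_j^k$, so $f_l(x_i,x_j,\cdot,\cdot)\le h_l(x_i,x_j)$ there. Hence
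\[
\iint f_l\,d\sigma_k\,d\sigma_k\le\frac1{k^2}\sum_{i\ne j}h_l(x_i,x_j)+\frac{\|f_l\|_\infty}{k},
\]
and the third property gives \eqref{condB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rep}]
Deleting a point in \eqref{Wk} cannot increase the value, so $J_k\le J_{k+1}$. The formula is the equivalence of $(i)$ and $(iii)$ in Proposition~\ref{prop:main}.
\end{proof}

\begin{Corollary}\label{cor:stable}
Let $G=\sup_{N\ge2}G_N$, where $G_N$ is an $N$-point functional whose supremand $V^N(\bx,\bxi)$ is lower semicontinuous in $\bxi$, and where $V^2$ satisfies {\rm (H2)}. Then $G^{\rm rlx}$ is again of this form.
\end{Corollary}

\begin{proof}
In \eqref{Wk}, take instead the maximum of $V^N(x_{i_1},\dots,x_{i_N},\cdot)$ on $A_{i_1}\times\dots\times A_{i_N}$, over $2\le N\le k$ and all distinct indices $i_1,\dots,i_N$. As before, the resulting $W_k$ is Borel and lower semicontinuous in $\bxi$, and $W_2\ge V^2$ fails to be needed: it suffices that $W_2$ satisfies (H2), which holds because $\xi_i\in A_i^\co$ forces $\max_{A_i}|\cdot|\ge|\xi_i|$.

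Call a field $c$-admissible if $V^N(\bx,\cdot)\le c$ on $A(x_1)\times\dots\times A(x_N)$ for all $N$ and a.e.~$\bx$. In the proof of Proposition~\ref{prop:main}, define $f$, $f_l$ and $h_l$ from each $V^N$, and replace $\sigma_k\otimes\sigma_k$ by $\sigma_k^{\otimes N}$. Steps~1 and~2 are unchanged. Step~3 now uses the strong law for countably many kernels, and the fact that for fixed $N$ the proportion of $N$-tuples with a repeated index is $O(1/k)$. Hence $G^{\rm rlx}$ is the supremum of the $k$-point functionals with supremands $W_k$.
\end{proof}

\begin{Remark}
a) Let $K(x,y)$ be uniformly bounded compact sets with Borel graph. Taking $W=0$ on $K(x,y)$ and $W=\infty$ elsewhere, Proposition~\ref{prop:main} describes the weak$^\ast$ closure of the solutions to the inclusion $(u(x),u(y))\in K(x,y)$.

b) Instead of (H2), it is enough that $J$ is bounded below and has bounded sublevel sets. Then $J(u)\ge\gamma(\|u\|_\infty)$ for some continuous non-decreasing $\gamma\to\infty$, and replacing $W$ by $\max\{W,\gamma(|\xi|),\gamma(|\zeta|)\}$ does not change $J$. This covers interactions of finite range.
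\end{Remark}

\section{Continuous supremands}\label{sec:cont}

In this section, $W$ is real-valued, continuous on $\overline\Omega^2\times\R^m\times\R^m$, and satisfies (H2). If all $|\xi_i|\le r$, then $W_k(\bx,\bxi)\le\widehat W_k(\bx,\bxi)\le\max_{\overline\Omega^2\times B_r^2}W$. By (H2), the optimal sets for both supremands therefore lie in a ball $B_R$, where $R$ depends on $W$ and $r$ but not on $k$.

\subsection{The rate of approximation}

\begin{Lemma}\label{lem:diag}
For all $k\ge2$, we have $J_k\le\widehat J_k\le\Jr$.
\end{Lemma}

\begin{proof}
The first inequality is clear. Let $c=\Jr(u)$, take a $c$-admissible field, and let $\eta=(\eta^0,\dots,\eta^m)$ be as in Lemma~\ref{lem:osc}. The inequalities $W(x,y,\eta^a(x),\eta^b(y))\le c$ hold a.e. By continuity, they hold for all $x,y$ such that $(x,\eta(x))$ and $(y,\eta(y))$ belong to the essential graph of $\eta$. Such points $x$ form a set of full measure, and $x=y$ is allowed. Thus the sets $A_i=\{\eta^0(x_i),\dots,\eta^m(x_i)\}$ show that $\widehat W_k(\bx,u(\bx))\le c$ for a.e.~$\bx$.
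\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rate}\,$(i)$]
The lower bound is Lemma~\ref{lem:diag}. Let $\|u\|_\infty\le r$ and $0<\delta\le\frac14$. All constants below depend only on $W$, $r$, $\Omega$ and $m$.

Partition $\Omega$, up to a null set, into at most $C\delta^{-n}$ Borel cells of positive measure and diameter at most $\delta$. If $W$ is homogeneous, use the single cell $\Omega$ instead. Apply Lemma~\ref{lem:core} to the essential range of $u$ on each cell. In both settings this yields at most $C_0\delta^{-1/\alpha}$ pairs consisting of a cell and a selected value. For $k\ge C_0\delta^{-1/\alpha}$, list these pairs, with repetitions, as $(Q_i,\xi_i)$, $i=1,\dots,k$.

The sets $D_i=\{x\in Q_i:|u(x)-\xi_i|<\delta\}$ have positive measure. So there is $\bx\in D_1\times\dots\times D_k$ with $\widehat W_k(\bx,u(\bx))\le\widehat J_k(u)$. Let $A_1,\dots,A_k\subset B_R$ be corresponding optimal sets, and let $A_Q$ be the union of those $A_i$ with $Q_i=Q$. Then
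\[
\dist(u(x),A_Q^\co)\le2\delta\qquad\text{for a.e. }x\in Q.
\]
For $x\in Q$, let $d(x)$ be $u(x)$ minus its projection onto $A_Q^\co$. Then $A(x)=A_Q+d(x)$ defines a field for $u$. For a.e.~$x\in Q_i$ and $y\in Q_j$, and all $\xi\in A_i$ and $\zeta\in A_j$, Lipschitz continuity gives
\[
W(x,y,\xi+d(x),\zeta+d(y))\le W(x_i,x_j,\xi,\zeta)+C\delta\le\widehat J_k(u)+C\delta.
\]
By Proposition~\ref{prop:main}, $\Jr(u)\le\widehat J_k(u)+C\delta$. For large $k$, choose $\delta=(C_0/k)^\alpha$. The remaining finitely many $k$ are covered by enlarging $C$, since $\gamma(0)\le\widehat J_k(u)\le\Jr(u)\le\max_{\overline\Omega^2\times B_r^2}W$.
\end{proof}

\subsection{Optimality of the rate}
In this subsection, subscripts on $x$, $z$, $\xi$ and $\zeta$ denote coordinates. Define the smooth map
\[
\omega:\R^m\to\partial B_1,\qquad\omega(\zeta)=\frac{(\sin\zeta_1,\dots,\sin\zeta_{m-1},1)}{|(\sin\zeta_1,\dots,\sin\zeta_{m-1},1)|},
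\]
and let $\Sigma=\omega([0,2\pi]^m)$ be its range. Every $e\in\Sigma$ has $e_m\ge1/\sqrt m$. The set $\Sigma$ has non-empty interior in $\partial B_1$, and $\Sigma=\{1\}$ if $m=1$. So for $0<\delta<1$ there are at least $c_m\delta^{-(m-1)/2}$ points $e\in\Sigma$ whose caps
\begin{equation}\label{caps}
\{\xi\in\partial B_1:\xi\cdot e>1-\delta\}=\{\xi\in\partial B_1:|\xi-e|<\sqrt{2\delta}\}
\end{equation}
are pairwise disjoint.

For $\zeta\in[0,2\pi]^m$, let $P(\zeta)=\zeta-2\pi\{0,1\}^m$. Then $0\in P(\zeta)^\co$, and both $\omega$ and the sine of the first coordinate are constant on $P(\zeta)$. Finally, fix a smooth $\psi\ge0$ that vanishes on $B_{4\pi m+2n+1}$ and grows quadratically.

\begin{proof}[Proof of Theorem~\ref{theo:rate}\,$(ii)$]
In each setting we construct $W$ and $u$ with $\|u\|_\infty\le1$ and $\Jr(u)\ge0$, such that the following holds. For every $\delta\in(0,1)$, there are at least $c_m\delta^{-1/\alpha}$ pairwise disjoint sets $E\subset\Omega$ with
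\begin{equation}\label{goal}
\Jr(u\one_{\Omega\setminus E})\le-\delta .
\end{equation}
This suffices. Take $\delta=2\kappa k^{-\alpha}$ with $\kappa$ so small that there are at least $k+1$ such sets. By Lemma~\ref{lem:glue}, a $k$-point functional $G$ satisfies $G(u)\le G(v)$ for one of the functions $v=u\one_{\Omega\setminus E}$. Since $\Jr(u)-\Jr(v)\ge\delta$, we have $|\Jr-G|\ge\delta/2$ at $u$ or at $v$.

\emph{Step 1: The homogeneous setting.} Let $\theta:\R\to[0,1]$ be smooth, with $\theta=1$ on $(-\infty,-1]$ and $\theta=0$ on $[0,\infty)$. Set
\[
W(\xi,\zeta)=-1+\theta(\zeta_m)\,\xi\cdot\omega(\zeta)+\psi(\xi)+\psi(\zeta).
\]
Let $p=(0,\dots,0,-1)$, and let $u$ have values in $\Sigma\cup\{p\}$, with this set as its essential range.

Suppose $A$ is a $c$-admissible field for $u$. By Fubini's theorem, there is $y$ with $p\in A(y)^\co$ such that $W\le c$ on $A(x)\times A(y)$ for a.e.~$x$. Some $\zeta\in A(y)$ has $\zeta_m\le-1$. Then $\xi\cdot\omega(\zeta)\le1+c$ on $A(x)$, and so $u(x)\cdot\omega(\zeta)\le1+c$ for a.e.~$x$. Since $\omega(\zeta)\in R(u)$, this forces $c\ge0$. Hence $\Jr(u)\ge0$.

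Now let $e=\omega(\zeta)$ with $\zeta\in[0,2\pi]^m$, and let $E=\{u\cdot e>1-\delta\}$. Put
\begin{align*}
M&=\{(\zeta'_1,\dots,\zeta'_{m-1},-2\pi m):\zeta'\in P(\zeta)\},\\
A&=M\cup\{0\}\cup\{\xi\in\Sigma:\xi\cdot e\le1-\delta\}.
\end{align*}
Then $p\in A^\co$, so $A$ is a constant field for $u\one_{\Omega\setminus E}$. On $M$ we have $\xi\cdot e\le2\pi\sqrt m-2\pi m/\sqrt m=0$, so $\xi\cdot e\le1-\delta$ on all of $A$. It follows that $W=-1+\xi\cdot e\le-\delta$ on $A\times M$, while $W=-1$ on $A\times(A\setminus M)$. This proves \eqref{goal}. Disjoint caps \eqref{caps} give disjoint sets $E$.

\emph{Step 2: The supremand in the general setting.} After translating and dilating, we may assume $[-2,2]^n\subset\Omega$. Choose $\varphi,\varphi_0,\dots,\varphi_n\in C_c^\infty(\Omega;[0,1])$ with pairwise disjoint supports, such that $\varphi=1$ on $[-2,2]^n$ and each $\varphi_l$ equals $1$ on some ball.

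Let $S_0=B_1$, and let $S_l=\{2l\le|\xi|\le2l+1\}$ for $1\le l\le n$. Choose smooth $\theta_0,\dots,\theta_n:\R^m\to[0,1]$ such that $\max_l\theta_l=1$ everywhere and $\theta_l=0$ on $S_{l'}$ for $l'\ne l$. Define
\begin{align*}
g_0(x,\xi,\zeta)&=\theta_0(\xi)\,\xi\cdot\omega(\zeta),\\
g_l(x,\xi,\zeta)&=\theta_l(\xi)\bigl(1+\cos(\pi|\xi|)\,(x_l-\sin\zeta_1)\bigr),\qquad1\le l\le n,\\
W(x,y,\xi,\zeta)&=-1+\varphi(x)\sum_{l=0}^n\varphi_l(y)\,g_l(x,\xi,\zeta)+\psi(\xi)+\psi(\zeta).
\end{align*}
Then $W$ is smooth and satisfies (H2). Let $u=0$ outside $[-2,2]^n$. Inside this cube, let $u$ take values in $\Sigma$ and have essential range $\Sigma$ on every ball. To achieve this, assign the points of a dense sequence in $\Sigma$ to the sets of the partition from Section~\ref{sec:prelim}.

\emph{Step 3: $\Jr(u)\ge0$.} Suppose $A$ is a $c$-admissible field for $u$ with $c<0$. For $l=0,\dots,n$, Fubini's theorem provides $y^l$ with $\varphi_l(y^l)=1$ and $\zeta^l\in A(y^l)$ such that
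\[
g_l(x,\xi,\zeta^l)\le1+c\qquad\text{for a.e. }x\in[-2,2]^n\text{ and all }\xi\in A(x).
\]
Set $e=\omega(\zeta^0)$ and $z=(\sin\zeta^1_1,\dots,\sin\zeta^n_1)$. Consider a.e.~$x$ with $|x-z|_\infty<\min\{1,|c|\}$, and let $\xi\in A(x)$. If $\theta_l(\xi)=1$ for some $l\ge1$, then $g_l(x,\xi,\zeta^l)\ge1-|x_l-z_l|>1+c$, which is impossible. So $\theta_0(\xi)=1$, and hence $\xi\cdot e\le1+c$. Thus $u\cdot e\le1+c<1$ a.e.~near $z$, contrary to the choice of $u$.

\emph{Step 4: Proof of \eqref{goal}.} For $z\in[-1,1]^n$ and $e\in\Sigma$, let
\[
E=\{x:|x-z|_\infty<\delta,\ u(x)\cdot e>1-\delta\},\qquad v=u\one_{\Omega\setminus E}.
\]
Choose $\zeta^0,\dots,\zeta^n\in[0,2\pi]^m$ with $\omega(\zeta^0)=e$ and $\sin\zeta_1^l=z_l$ for $l\ge1$. Define a field for $v$ as follows.
\begin{itemize}
\item On $\supp\varphi_l$, where $v=0$, let $A(x)=P(\zeta^l)$.
\item If $|x-z|_\infty<\delta$, let $A(x)=\{v(x)\}$.
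\item At every other $x$, take the first $l\ge1$ with $|x_l-z_l|\ge\delta$. Let $A(x)=\partial B_{2l}$ if $x_l<z_l$, and $A(x)=\partial B_{2l+1}$ if $x_l>z_l$.
\end{itemize}
Let $x\in\supp\varphi$ and $y\in\supp\varphi_l$. On $A(x)\times A(y)$, the function $g_l$ either vanishes, or equals $v(x)\cdot e\le1-\delta$ (second case, $l=0$), or equals $1-|x_l-z_l|\le1-\delta$ (third case). Hence $W\le-\delta$ there. For all other $(x,y)$, we have $W=-1$ on $A(x)\times A(y)$. This proves \eqref{goal}.

Finally, let $z$ range over a grid of spacing $2\delta$ in $[-1,1]^n$, and let $e$ range over centers of disjoint caps. This gives at least $c_m\delta^{-n-(m-1)/2}$ pairwise disjoint sets $E$.
\end{proof}

The supremands above were designed to attain the rate. The absence of a finite representation also occurs for a standard energy.

\begin{Example}\label{ex:well}
Let $m\ge2$ and
\[
W(\xi,\zeta)=|\xi-\zeta|^2\bigl(|\xi-\zeta|^2-1\bigr)^2+(|\xi|-1)^++(|\zeta|-1)^+.
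\]
We claim that $\Jr$ is not a $k$-point functional for any $k$.

If $\Jr(u)=0$, take a $0$-admissible field and let $A$ be the union of the essential ranges of the maps $\eta^a$ from Lemma~\ref{lem:osc}. Then $W=0$ on $A\times A$, so distinct points of $A$ have distance one. Thus $R(u)$ lies in a regular simplex of side one.

Let $r_m$ be the inradius of such a simplex. Choose $k+1$ of them, $T_0,\dots,T_k$, centered at $0$ and rotated so that all their facet centers are distinct. Their vertices lie in $B_1$. For small $\delta>0$, the sets $\partial B_{r_m+\delta}\setminus T_j$ are pairwise disjoint. Let $u$ have values in $\partial B_{r_m+\delta}$, with this sphere as its essential range, and put $v_j=u\one_{\{u\in T_j\}}$. Then $\Jr(u)>0$, whereas the vertices of $T_j$ show that $\Jr(v_j)=0$. The claim follows from Lemma~\ref{lem:glue}.
\end{Example}

\subsection{Characterizations}
Let $\Delta(u,v)=\max_{p\in\Gamma_u}\dist(p,\Gamma_v)$. By a \emph{modulus} we mean a continuous non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$.

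\begin{Lemma}\label{lem:graph}
For every $r>0$ there is a modulus $\rho$ such that $\Jr(u)\le\Jr(v)+\rho(\Delta(u,v))$ whenever $\|u\|_\infty,\|v\|_\infty\le r$.
\end{Lemma}

\begin{proof}
Let $t>\Delta(u,v)$. For a.e.~$x$, the set of $x'$ with $|(x,u(x))-(x',v(x'))|<t$ has positive measure. So for a.e.~$\bx\in\Omega^k$, there is $\bx'$ that satisfies these inequalities in each component and has $W_k(\bx',v(\bx'))\le\Jr(v)$. Translate the optimal sets for $\bx'$ by $u(x_i)-v(x_i')$. Uniform continuity of $W$ on $\overline\Omega^2\times B_{R+2r}^2$ then gives $W_k(\bx,u(\bx))\le\Jr(v)+\rho(t)$, with $\rho$ independent of $k$. Now apply Theorem~\ref{theo:rep} and let $t\downarrow\Delta(u,v)$.
\end{proof}

It follows that the obstruction in Lemma~\ref{lem:glue} is the only one. For $k=2$, this gives a criterion for structure preservation with inhomogeneous supremands.

\begin{Proposition}\label{prop:crit}
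$\Jr$ is a $k$-point functional if and only if $\Jr(u)\le\max_j\Jr(v_j)$ for every $u$ and every finite family $(v_j)$ such that the sets $\{v_j=u\}^k$ cover $\Omega^k$ up to a null set. In this case, $\Jr$ is represented by the continuous supremand
\[
W_k^\ast(\bx,\bxi)=\inf\{\Jr(v):(x_i,\xi_i)\in\Gamma_v\text{ for }i=1,\dots,k\}.
\]
\end{Proposition}

\begin{proof}
Necessity is Lemma~\ref{lem:glue}. For bounded $\bxi$, the infimum defining $W_k^\ast$ can be restricted to a bounded set of functions $v$, by (H2).

We first check continuity. Let $v$ compete at $(\bx,\bxi)$, and let $|(x_i,\xi_i)-(x_i',\xi_i')|<t$ for all $i$. Choose disjoint sets $D_i$, contained in sufficiently small balls about $x_i'$, such that $D_i$ meets every neighborhood of $x_i'$ in positive measure. Redefine $v$ to be $\xi_i'$ on $D_i$. The new function $v'$ competes at $(\bx',\bxi')$ and has $\Delta(v',v)\le t$. By Lemma~\ref{lem:graph}, $W_k^\ast$ is continuous. The associated $k$-point functional therefore satisfies
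\[
G(u)=\max_{(\Gamma_u)^k}W_k^\ast\le\Jr(u).
\]

For the reverse inequality, partition $\Omega$, up to a null set, into finitely many sets $Q$ for which $\{(x,u(x)):x\in Q\}$ has diameter at most $\eps$ and contains a point $p_Q\in\Gamma_u$. Given $Q_1,\dots,Q_k$, choose $v$ with $p_{Q_1},\dots,p_{Q_k}\in\Gamma_v$ and $\Jr(v)\le G(u)+\eps$. Let $v'=u$ on $Q_1\cup\dots\cup Q_k$, and $v'=v$ elsewhere. Then $\Delta(v',v)\le\eps$, so $\Jr(v')\le G(u)+\eps+\rho(\eps)$. These finitely many functions $v'$ satisfy the covering condition. Hence $\Jr(u)\le G(u)+\eps+\rho(\eps)$, and we let $\eps\to0$.
\end{proof}

Next we show that Lemma~\ref{lem:graph} and lower semicontinuity are the only restrictions on relaxed functionals, once the domain has a spare component. Let $\Omega=U\cup U_0$, where $U$ is non-empty, bounded and open, and $U_0$ is an open ball with $\overline U\cap\overline{U_0}=\emptyset$. Set
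\[
\mathcal B=\{u\in L^\infty:\|u\|_\infty\le1,\ u=0\text{ on }U_0\}.
\]
Let $\Gamma_u^U$ and $\Delta_U$ be defined as above from the restrictions to $U$.

\begin{Theorem}\label{theo:class}
For $F:\mathcal B\to\R$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $F=\Jr$ on $\mathcal B$ for some continuous $W$ satisfying {\rm (H2)};
\item[$(ii)$] $F$ is weakly$^\ast$ lower semicontinuous, and there is a modulus $\rho$ such that $F(u)\le F(v)+\rho(\Delta_U(u,v))$ for all $u,v\in\mathcal B$.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\Delta\le\Delta_U$ on $\mathcal B$, Lemma~\ref{lem:graph} shows that $(i)$ implies $(ii)$.

Assume $(ii)$. Then $F$ is bounded, and we may take $\rho$ constant beyond the diameter of $\overline U\times B_1$. For $w\in L^\infty$, put
\[
\widetilde F(w)=\min_{v\in\mathcal B}\bigl\{F(v)+\rho(\|w-v\|_{L^\infty(U)})\bigr\}.
\]
This functional is sequentially weakly$^\ast$ lower semicontinuous, by compactness of $\mathcal B$. It equals $F$ on $\mathcal B$, because $\Delta_U(u,v)\le\|u-v\|_\infty$.

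For $v\in\mathcal B$, define $h_v(p)=F(v)+2\rho(\dist(p,\Gamma_v^U))$ on $\overline U\times\R^m$. These functions are equibounded, equicontinuous, and constant outside a fixed bounded set. So their uniform closure $\mathcal H$ is compact. We claim that
\begin{equation}\label{hlow}
\esssup_{x\in U}h(x,w(x))\ge\widetilde F(w)\qquad\text{for all }h\in\mathcal H,\ w\in L^\infty.
\end{equation}
It suffices to consider $h=h_v$. The left side is then $F(v)+2\rho(\Delta_U(w,v))$. Let $w'\in\mathcal B$ be the pointwise projection of $w$ onto $B_1$ in $U$, extended by zero. Both $\Delta_U(w',v)$ and $\|w-w'\|_{L^\infty(U)}$ are at most $\Delta_U(w,v)$. Testing $\widetilde F(w)$ with $w'$ and using $(ii)$ gives \eqref{hlow}.

As a compact metric space, $\mathcal H$ is the image of the Cantor set under a continuous map $t\mapsto H_t$. On each gap $(a,b)$ of the Cantor set, interpolate affinely from $H_a$ to $\max\{H_a,H_b\}$ at the midpoint, and from there to $H_b$. This gives a continuous curve $(H_t)_{t\in[0,1]}$. Every $H_t$ dominates an element of $\mathcal H$, and so satisfies \eqref{hlow}. With $\psi$ as above, set
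\[
W(x,y,\xi,\zeta)=\psi(\xi)+\psi(\zeta)+\begin{cases}H_{\sin^2\zeta_1}(x,\xi)&\text{if }(x,y)\in\overline U\times\overline{U_0},\\ \inf F&\text{otherwise.}\end{cases}
\]
Fubini's theorem and \eqref{hlow} give $J\ge\widetilde F$, and hence $\Jr\ge F$ on $\mathcal B$. Conversely, for $u\in\mathcal B$ choose $\zeta\in B_2$ with $H_{\sin^2\zeta_1}=h_u$. The field equal to $\{u(x)\}$ on $U$ and to $\{\zeta,-\zeta\}$ on $U_0$ is $F(u)$-admissible. Thus $\Jr(u)\le F(u)$.
\end{proof}

\section{Supremands without lower semicontinuity or coercivity}\label{sec:borel}

\subsection{The homogeneous case}

\begin{proof}[Proof of Theorem~\ref{theo:borel}]
If $\mu\ll\nu$, then $\mathcal E(\mu)\le\mathcal E(\nu)$. Also, $J(u)$ is the value of $\mathcal E$ at the law of $u$. By construction, $V_k$ is lower semicontinuous, so
\[
F(u):=\sup_k\ \esssup_{\bx\in\Omega^k}V_k(u(\bx))=\sup_k\ \sup_{R(u)^k}V_k.
\]
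Let $\overline J$ be the lower semicontinuous envelope of $J$ in the weak$^\ast$ topology. Then $\overline J\le\Jr$. We show that $F\le\overline J$ and $\Jr\le F$.

\emph{Step 1: $F\le\overline J$.} Let $c<F(u)$. There are $\xi_1,\dots,\xi_k\in R(u)$ and $\eps>0$ such that $\mathcal E(\sum_i\mu_i)>c$ whenever $|[\mu_i]-\xi_i|<2\eps$ for all $i$. The sets $D_i=\{|u-\xi_i|<\eps\}$ have positive measure. Consider the functions $v$ whose mean over each $D_i$ is at distance less than $2\eps$ from $\xi_i$. They form a weak$^\ast$ neighborhood of $u$. For such $v$, let $\mu_i$ be the normalized law of $v|_{D_i}$. Then $\sum_i\mu_i$ is absolutely continuous with respect to the law of $v$, so $J(v)>c$. Hence $\overline J(u)\ge c$.

\emph{Step 2: $\Jr\le F$.} Let $c>F(u)$ and $\eps>0$. Choose $\xi_1,\dots,\xi_k\in R(u)$ and a Borel partition $(\Omega_i)$ of $\Omega$ with $|u-\xi_i|\le\eps$ a.e.~on $\Omega_i$. Since $V_k(\bxi)<c$, there are $\mu_i$ with $|[\mu_i]-\xi_i|<\eps$ and $\mathcal E(\sum_i\mu_i)<c$.

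Take bounded, $\mathbb Z^n$-periodic Borel functions $b_i$ that have law $\mu_i$ on the unit cube, and let $w_j(x)=b_i(jx)$ on $\Omega_i$. The law of $w_j$ is absolutely continuous with respect to $\sum_i\mu_i$, so $J(w_j)<c$. Moreover, $w_j\wstar u_\eps:=\sum_i[\mu_i]\one_{\Omega_i}$. Hence $\Jr(u_\eps)\le c$. Since $\|u_\eps-u\|_\infty\le2\eps$, letting $\eps\to0$ gives $\Jr(u)\le c$. Altogether, $F=\overline J=\Jr$.

\emph{Step 3: Reduction to two points.} Taking convex combinations of competitors in \eqref{Vk} shows that
\begin{equation}\label{mono}
V_k(\bxi)\le V_2(\xi,\zeta)\qquad\text{if }\xi_1,\dots,\xi_k\in\{\xi,\zeta\}^\co.
\end{equation}
For $m=1$, this gives $F(u)=V_2(\min R(u),\max R(u))=\sup_{R(u)^2}V_2$, which completes $(ii)$.

If $W\le V_2$, then $J\le F=\overline J$, so $J$ is lower semicontinuous. Conversely, if $J$ is sequentially lower semicontinuous, take $u$ with $R(u)=\{\xi,\zeta\}$. Then $W(\xi,\zeta)\le J(u)=F(u)=V_2(\xi,\zeta)$ by \eqref{mono}. This proves $(i)$.
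\end{proof}

\subsection{The inhomogeneous case}

\begin{Theorem}\label{theo:nec}
Let $n,m\ge1$.
\begin{itemize}
\item[$(i)$] Let $F:L^\infty\to\R$ be sequentially weakly$^\ast$ lower semicontinuous, norm continuous and bounded on bounded sets, with $F(u)\to\infty$ as $\|u\|_\infty\to\infty$. Then $F=\Jr$ for a real-valued Borel supremand satisfying {\rm (H2)}.
\item[$(ii)$] Let $U\subset\Omega$ be Borel with $0<\lambda(U)<1$. There is a non-negative Borel supremand, continuous in $(\xi,\zeta)$, such that $\Jr(u)=|U|^{-1}\int_U|u|\,dx$.
\end{itemize}
Neither the functional in $(ii)$ nor the admissible choice $F(u)=\|u\|_\infty+\|u\|_{L^1}$ in $(i)$ is a multipoint functional.
\end{Theorem}

\begin{proof}
$(i)$ Bounded sets are weakly$^\ast$ separable and metrizable, and simple functions are dense in norm. So there are simple functions $v_j$ such that, for every $u$, some subsequence satisfies $v_{j_l}\wstar u$ and $F(v_{j_l})\to F(u)$. We may assume that each $v_j$ takes each of its values on a set of positive measure. By norm continuity, we may also add constants tending rapidly to zero so that the ranges of the $v_j$ become pairwise disjoint.

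Let $M(r)=\sup\{F(u):\|u\|_\infty\le r+1\}$, and define
\[
W(x,y,\xi,\zeta)=\begin{cases}F(v_j)&\text{if }(\xi,\zeta)=(v_j(x),v_j(y))\text{ for some }j,\\ M(\max\{|\xi|,|\zeta|\})&\text{otherwise.}\end{cases}
\]
Then (H2) holds with $\gamma(r)=\inf\{F(u):\|u\|_\infty\ge r\}$. Since $J(v_j)=F(v_j)$, we have $\Jr\le F$.

Suppose that $w$ is not a.e.~equal to any $v_j$. For each $x$, there is at most one $j$ with $w(x)=v_j(x)$. Hence $(x,y,w(x),w(y))$ falls under the second case for a set of $y$ of positive measure. By Fubini's theorem,
\[
J(w)\ge\esssup_{x\in\Omega}M(|w(x)|)\ge F(w).
\]
Thus $J\ge F$ everywhere, and so $\Jr\ge F$.

$(ii)$ Write $F(u)=|U|^{-1}\int_U|u|\,dx$. Let $\mathcal D$ be the countable set of dyadic step functions on $U$ with rational values. Let $(v_j)_{j\ge0}$ list each element of $\mathcal D$ infinitely often, and let $(v_t)_{t\ge0}$ be its piecewise affine interpolation. Put
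\[
W(x,y,\xi,\zeta)=F(v_{|\zeta|})+|\xi-v_{|\zeta|}(x)|\qquad\text{for }x\in U,\ y\notin U,
\]
and $W=0$ otherwise. For every $w$, Fubini's theorem gives $t$ with
\[
J(w)\ge F(v_t)+\|w-v_t\|_{L^\infty(U)}\ge F(w).
\]
Hence $\Jr\ge F$.

If $u|_U\in\mathcal D$, choose $j\ge\|u\|_\infty$ with $v_j=u|_U$. By Lemma~\ref{lem:osc}, $u$ is a weak$^\ast$ limit of functions that equal $v_j$ on $U$ and have modulus $j$ elsewhere. On these functions, $J$ takes the value $F(u)$. So $\Jr(u)\le F(u)$. Bounded a.e.~approximation extends this inequality to all $u$.

For the last assertion, let $u$ be a constant unit vector. Let $D_j$ run through the finite unions of rational balls with $|D_j|\le|U|/2$, and put $v_j=u\one_{D_j}$. For every $k$, the sets $\{v_j=u\}^k$ cover $\Omega^k$. By Lemma~\ref{lem:glue}, every multipoint functional $G$ satisfies $G(u)\le\sup_jG(v_j)$. Both functionals in question violate this inequality.
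\end{proof}

\end{document}
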